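\documentclass[12pt,oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,mathpazo}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\pg}[1]{\nabla^{\parallel}_{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Bochner Formula on Parabolic Path Space\\ from the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kennedy's Bochner formula for martingales on the path space of an evolving Riemannian manifold. On each of finitely many time intervals, the martingale induced by a product of one-point functions is a solution of the heat equation multiplied by a factor that stays constant on the interval. The evolution of its parallel gradient therefore follows from the one-point case by the Leibniz rule, and it extends to general martingales by linearity and continuity. The proof uses no commutators on the frame bundle and no It\^o formula for functions of several points of the path. We also correct the coefficient of the jump term, and we recover the characterization of the Ricci flow by Bochner inequalities.
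\end{abstract}

\tableofcontents

\section{Introduction}

This paper shows that the Bochner formula on parabolic path space, due to Kennedy \cite{Ken19}, follows by the Leibniz rule from the equation for the gradient of a single heat flow.

We keep the hypotheses of \cite{HN18a,Ken19}. Thus $(M^n,g_t)_{t\in I}$, with $I=[0,T_1]$, is a smooth family of complete Riemannian manifolds, $\dot g=\partial_tg$, and
\begin{equation}\label{bounds}
\sup_{M\times I}\big(|\mathrm{Rm}|+|\dot g|+|\nabla\dot g|\big)<\infty .
\end{equation}

\subsection{Background on Einstein Metrics}

For a fixed metric, the classical Bochner formula shows that $\Rc\geq0$ is equivalent to the estimate $|\nabla H_tf|\le H_t|\nabla f|$ for the heat flow. Naber \cite{Nab13} found that two-sided Ricci bounds, and in particular the equation $\Rc=0$, are detected by an analogous estimate on path space. Haslhofer and Naber \cite{HN18b} then identified the Bochner formula behind this estimate. In it, martingales take the place of the heat flow.

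\subsection{Background on the Ricci Flow}

Brownian motion and parallel transport for evolving metrics were constructed by Arnaudon, Coulibaly and Thalmaier \cite{ACT08,Cou11}. They observed that, under the Ricci flow, the parallel transport of the gradient of a heat flow is a local martingale. Haslhofer and Naber \cite{HN18a} characterized the Ricci flow by estimates on path space; see also Cheng and Thalmaier \cite{CT18}. Kennedy \cite{Ken19} proved the corresponding Bochner formula, and Kopfer and Streets \cite{KS22} extended it to the generalized Ricci flow.

The proofs in \cite{HN18b,Ken19,KS22} write the martingale as a function of several points of the path and compute directly with that function. In \cite{Ken19}, the function and its partial gradients are lifted to copies of the frame bundle. The drift is found from the commutators of the canonical vector fields, and the mixed Hessians are then projected back and reassembled. Kopfer and Streets have a short tensorial proof of the underlying identity on space-time, which is Lemma \ref{lem:grad} below, but their argument on path space still treats a general function of several points.

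\subsection{The Bochner Formula on Parabolic Path Space}

Fix a point $(x,T)$ of the space-time $\mathcal M=M\times I$. The parabolic path space $P_{(x,T)}\mathcal M$ consists of the continuous curves $\gamma_\tau=(X_\tau,T-\tau)$, $0\le\tau\le T$, with $X_0=x$. It carries a Wiener measure, a filtration $\Sigma_\tau$, stochastic parallel transport $P_\tau$, a Brownian motion $W_\tau$ in $T_xM$, and parallel gradients $\pg\sigma$. These are recalled in Section \ref{sec:prob}.

\begin{theorem}[Generalized Bochner formula, {\cite[Theorem 1.1]{Ken19}}]\label{thm:main}
Fix $\sigma\in[0,T]$, and let $F_\tau$ be a martingale on $P_{(x,T)}\mathcal M$ for which $\pg\sigma F_T$ is defined. Then
\begin{equation}\label{bochner}
\begin{split}
d|\pg\sigma F_\tau|^2={}&\big\langle\pg\tau|\pg\sigma F_\tau|^2,dW_\tau\big\rangle
+(\dot g+2\Rc)_\tau(\pg\tau F_\tau,\pg\sigma F_\tau)\,d\tau\\
&+2|\pg\tau\pg\sigma F_\tau|^2\,d\tau+|\pg\sigma F_\sigma|^2\,d\delta_\sigma(\tau),
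\end{split}
\end{equation}
where $(\dot g+2\Rc)_\tau(v,w)=(\dot g+2\Rc)|_{\gamma_\tau}(P_\tau^{-1}v,P_\tau^{-1}w)$.
\end{theorem}

The requirement that the gradient be defined is implicit in \cite{Ken19}, and Definition \ref{def:domain} makes it precise. Nothing is assumed about second derivatives.

\begin{remark}[The jump term]
In the arXiv version of \cite{Ken19}, the last term of \eqref{bochner} has coefficient $2$. The correct coefficient is $1$, as in the static formula of \cite{HN18b}. Indeed, if $F_T=f(X_\sigma)$ with $0<\sigma<T$, then
$|\pg\sigma F_\tau|^2=|\nabla f|^2(\gamma_\sigma)\,\mathbf 1_{\{\tau\ge\sigma\}}$,
and the other three terms on the right of \eqref{bochner} vanish.
\end{remark}

The idea of the proof is as follows. Although \eqref{bochner} is quadratic, it comes from an equation for $\pg\sigma F_\tau$ that is linear in $F$. So it is enough to consider products $F=f_1(X_{\tau_1})\cdots f_k(X_{\tau_k})$. For these, past and present separate. Between consecutive times $\tau_j$, and for $\tau\ge\sigma$, we have
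\[
F_\tau=G\,u(\gamma_\tau),\qquad
\pg\sigma F_\tau=u(\gamma_\tau)\,\pg\sigma G+G\,P_\tau\nabla u(\gamma_\tau),
\]
where $u$ solves the heat equation and $G$ does not depend on $\tau$. The first summand of the gradient is a martingale. The second equals $\pg\tau F_\tau$, and it is a constant multiple of the gradient of a heat flow. This gives the drift at once, and it explains why $\dot g+2\Rc$ acts on $\pg\tau F_\tau$ whatever the value of $\sigma$.

The one-point equations used here are known \cite{ACT08,Cou11,KS22}; we reprove them in a few lines. Testing on products is a familiar device for Markov processes. Gradient formulas for expectations of cylinder functions have also long been deduced from the one-point case by induction on the number of points; see \cite{Hsu02,Wan10}. Our contribution is the observation that, for products, the Leibniz rule replaces the entire several-point computation of \cite{HN18b,Ken19,KS22}. The rest is an approximation argument. Such an argument is also needed in \cite{Ken19}, where it is left to a reference, and we write it out.

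\subsection{Applications}

We also include a short derivation of the following characterizations, which are essentially those of \cite[Theorems 1.2 and 1.3]{Ken19}.

\begin{corollary}[Characterizations of the Ricci flow]\label{cor:char}
The following are equivalent. Conditions (ii)--(v) are imposed for all $(x,T)$, all $\sigma$, and all martingales as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\partial_tg=-2\Rc$.
\item $\pg\sigma F_\tau=\E[\pg\sigma F_T\,|\,\Sigma_\tau]$ for $\tau\ge\sigma$.
\item $d|\pg\sigma F_\tau|^2\ge\langle\pg\tau|\pg\sigma F_\tau|^2,dW_\tau\rangle+2|\pg\tau\pg\sigma F_\tau|^2\,d\tau+|\pg\sigma F_\sigma|^2\,d\delta_\sigma(\tau)$.
\item $\tau\mapsto|\pg\sigma F_\tau|$ is a submartingale.
\item $\tau\mapsto|\pg\sigma F_\tau|^2$ is a submartingale.
\end{enumerate}
\end{corollary}

\noindent The plan of the paper is this:
\begin{itemize}[itemsep=0pt]
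\item Section \ref{sec:prelim} contains the definitions and three standard facts.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main}.
\item Section \ref{sec:app} proves Corollary \ref{cor:char}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric Preliminaries}

We use $g_t$ to identify vectors with covectors and two-tensors with endomorphisms, and we set
\[
S=\dot g+2\Rc,\qquad K=\sup_{\mathcal M}|S|<\infty .
\]
Hamilton's space-time connection \cite{Ham93} is the Levi-Civita connection of $g_t$ in spatial directions, together with $\nabla_tV=\partial_tV+\frac12\dot g(V)$ on vector fields. It is compatible with the metric. The symbols $\nabla$ and $\Delta=\operatorname{tr}\nabla^2$ involve spatial derivatives only.

\begin{lemma}[Gradient of a heat flow, cf.\ {\cite[Section 3.1]{KS22}}]\label{lem:grad}
If $\partial_tu=\Delta u$, then $(\Delta-\nabla_t)\nabla u=\frac12S(\nabla u)$.
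\end{lemma}

\begin{proof}
Differentiating $\nabla u=g^{-1}du$ gives $\partial_t\nabla u=\nabla\partial_tu-\dot g(\nabla u)$. Hence $\nabla_t\nabla u=\nabla\Delta u-\frac12\dot g(\nabla u)$. Subtract this from the Ricci identity $\Delta\nabla u=\nabla\Delta u+\Rc(\nabla u)$.
\end{proof}

For $f\in C_c^\infty(M)$, let $u(\cdot,t)=H_{st}f$ be the heat flow starting from $f$ at time $s$. It is smooth on $M\times[s,T]$ and satisfies $|u|\le\sup|f|$. For $t>s$ it is given by integration against the smooth heat kernel. In the proof of Theorem \ref{thm:main}, the next bound serves only to ensure integrability when $M$ is noncompact.

\begin{lemma}[Bernstein's estimate]\label{lem:bound}
We have $|\nabla H_{st}f|^2\le\sup|\nabla f|_{g_s}^2+c\sup f^2$, with $c$ independent of $f$, $s$ and $t$.
\end{lemma}

\begin{proof}
A complete manifold of bounded curvature has a smooth exhaustion function with bounded gradient and Hessian \cite{Tam10}. By \eqref{bounds}, such bounds for one $g_t$ imply them uniformly for all $t$. So there are compactly supported cutoffs $0\le\eta\le1$, equal to $1$ on any given compact set, with $|\nabla\eta|+|\Delta\eta|$ uniformly bounded. Lemma \ref{lem:grad} gives $(\partial_t-\Delta)|\nabla u|^2\le K|\nabla u|^2-2|\nabla^2u|^2$. Thus, for $c$ large,
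\[
(\partial_t-\Delta)\big(\eta^2|\nabla u|^2+cu^2\big)\le\big(K+8|\nabla\eta|^2-\Delta(\eta^2)-2c\big)|\nabla u|^2\le0 .
\]
Apply the maximum principle on a compact domain containing the support of $\eta$.
\end{proof}

\subsection{Probabilistic Preliminaries}\label{sec:prob}

We take from \cite{ACT08,Cou11} and \cite[Section 3]{HN18a} the construction of the objects in Theorem \ref{thm:main}. Under the Wiener measure, $X_\tau$ is the nonexplosive diffusion with generator $\Delta_{g_{T-\tau}}$. Its transition density is the heat kernel, and $\Sigma_\tau$ is its completed filtration. The isometries
\[
P_\tau:(T_{X_\tau}M,g_{T-\tau})\to(T_xM,g_T)
\]
are Stratonovich parallel transport along $\gamma$ for the space-time connection. The antidevelopment $W$, given by $dW_\tau=P_\tau\circ dX_\tau$, is a Brownian motion with $d[W^a,W^b]_\tau=2\delta^{ab}d\tau$ in an orthonormal basis.

For a smooth time-dependent tensor field $Q$, we write $\ol Q_\tau=P_\tau Q(\gamma_\tau)$. This is a tensor on the fixed space $T_xM$. In particular, $\ol S_\tau=(\dot g+2\Rc)_\tau$. The derivative taken last occupies the first slot of a tensor, and $\langle\,\cdot\,,dW\rangle$ contracts that slot.

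\begin{lemma}[It\^o's formula]\label{lem:ito}
$d\ol Q=\langle\ol{\nabla Q},dW\rangle+\ol{(\Delta-\nabla_t)Q}\,d\tau$.
\end{lemma}

\begin{proof}
By the definitions of $P$ and $W$, the Stratonovich chain rule reads
$d\ol Q=\langle\ol{\nabla Q},\circ\,dW\rangle-\ol{\nabla_tQ}\,d\tau$.
The same rule for $\nabla Q$ shows that the It\^o correction is
$\frac12\sum_ad[(\ol{\nabla Q})_a,W^a]=\ol{\Delta Q}\,d\tau$.
\end{proof}

A \emph{cylinder function} has the form $F=f(X_{\tau_1},\dots,X_{\tau_k})$, where $0\le\tau_1<\dots<\tau_k\le T$ and $f\in C_c^\infty(M^k)$. Suppose that exactly $j$ of these times are at most $\tau$. By the Markov property, the induced martingale $F_\tau=\E[F\,|\,\Sigma_\tau]$ is then
\begin{equation}\label{markov}
F_\tau=f_\tau(X_{\tau_1},\dots,X_{\tau_j},X_\tau),\qquad
f_\tau(\mathbf x,z)=\int_{M^{k-j}}f(\mathbf x,\mathbf y)\,p_\tau(z,\mathbf y)\,d\mathbf y .
\end{equation}
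Here $p_\tau(z,\mathbf y)\,d\mathbf y$ is the law of $(X_{\tau_{j+1}},\dots,X_{\tau_k})$ given $X_\tau=z$. Its density is a product of heat kernels, hence smooth. If $j=k$, there is no integration.

\begin{definition}[Parallel derivatives]\label{def:parallel}
The parallel gradient is defined by letting $\langle\pg\sigma F,v\rangle$ be the derivative of $F$ along the variation $r\mapsto\mathbf 1_{\{r\ge\sigma\}}P_r^{-1}v$ of the path. (For $\sigma=0$, the starting point moves too.) For any smooth function of finitely many points, including \eqref{markov}, this gives
\[
\pg\sigma\big(f(X_{\tau_1},\dots,X_{\tau_k})\big)=\sum_{\tau_i\ge\sigma}P_{\tau_i}\nabla^{(i)}f .
\]
Being a directional derivative, $\pg\sigma$ obeys the Leibniz rule.

On quantities observed at time $\tau$, the operator $\pg\tau$ differentiates covariantly in the present position $z=X_\tau$ and leaves the past fixed. Explicitly, as in \cite[Section 3]{Ken19}, for $\tau>\sigma$ distinct from the $\tau_i$,
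\begin{align}
\pg\tau\pg\sigma F_\tau&=\sum_{\sigma\le\tau_i<\tau}(P_\tau\otimes P_{\tau_i})\nabla^z\nabla^{(i)}f_\tau+(P_\tau\otimes P_\tau)\nabla^z\nabla^zf_\tau,\label{hess}\\
\big(\pg\tau|\pg\sigma F_\tau|^2\big)_a&=2\sum_b(\pg\tau\pg\sigma F_\tau)_{ab}\,(\pg\sigma F_\tau)_b.\label{chain}
\end{align}
For $\tau<\sigma$, the gradient $\pg\sigma F_\tau$ and these derivatives of it are zero.
\end{definition}

Every martingale on $[0,T]$ is induced by its terminal value $F=F_T$. Beyond cylinder functions, derivatives are defined by approximation.

\begin{definition}[General martingales]\label{def:domain}
We say that $\pg\sigma F$ \emph{is defined}, with value $\xi$, if there are finite sums $F^m$ of cylinder functions such that $F^m\to F$ and $\pg\sigma F^m\to\xi$ in $L^2$. The processes $\pg\sigma F_\tau$, $\pg\tau F_\tau$ and $\pg\tau\pg\sigma F_\tau$ are then the limits of those for $F^m$, and \eqref{chain} is retained.
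\end{definition}

We will prove that these limits exist and depend only on $(F,\xi)$. As usual, integrands are identified if they agree almost everywhere, and $\pg\sigma F_\tau$ is taken in its continuous version on $[\sigma,T]$.

\section{Proof of the Bochner Formula on Parabolic Path Space}\label{sec:proof}

Fix $\sigma$ and abbreviate
\[
Y_\tau=\pg\sigma F_\tau,\qquad Z_\tau=\pg\tau F_\tau,\qquad A_\tau=\pg\tau\pg\sigma F_\tau .
\]
We will establish the linear system
\begin{equation}\label{system}
\begin{aligned}
dF_\tau&=\langle Z_\tau,dW_\tau\rangle&&\text{on }[0,T],\\
dY_\tau&=\langle A_\tau,dW_\tau\rangle+\tfrac12\ol S_\tau(Z_\tau)\,d\tau&&\text{on }[\sigma,T].
\end{aligned}
\end{equation}

\begin{proposition}[Products]\label{prop:product}
If $F=f_1(X_{\tau_1})\cdots f_k(X_{\tau_k})$ with $f_i\in C_c^\infty(M)$, then \eqref{system} holds, and $Y$ and $Z$ are bounded.
\end{proposition}

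\begin{proof}
For any solution $u$ of the heat equation, Lemmas \ref{lem:ito} and \ref{lem:grad} give
\begin{align}
d\ol u&=\langle\ol{\nabla u},dW\rangle,\label{one}\\
d\ol{\nabla u}&=\langle\ol{\nabla^2u},dW\rangle+\tfrac12\ol S(\ol{\nabla u})\,d\tau.\label{two}
\end{align}
Put $\tau_0=0$ and $\tau_{k+1}=T$, and define
\[
G_j=\prod_{1\le i\le j}f_i(X_{\tau_i}),\qquad u_k=1,\qquad
u_{j-1}(\cdot,t)=H_{T-\tau_j,\,t}\big(f_j\,u_j(\cdot,T-\tau_j)\big).
\]
Performing the integrations in \eqref{markov} one at a time, starting with the last, we find
\[
F_\tau=G_j\,u_j(\gamma_\tau)\qquad\text{for }\tau_j\le\tau\le\tau_{j+1}.
\]
At a common endpoint of two intervals, the two expressions are the same function of the path, so they have the same parallel gradient. It is therefore enough to verify \eqref{system} on each interval.

Fix one interval and drop the index $j$. By the Leibniz rule,
\[
Z=G\,\ol{\nabla u},\qquad
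Y=\ol u\,\pg\sigma G+G\,\ol{\nabla u},\qquad
A=\ol{\nabla u}\otimes\pg\sigma G+G\,\ol{\nabla^2u}.
\]
The formula for $Y$ holds for all $\tau\ge\sigma$ in the closed interval. Those for $Z$ and $A$ hold in its interior, the latter for $\tau>\sigma$. The factors $G$ and $\pg\sigma G$ are bounded, $\Sigma_{\tau_j}$-measurable and independent of $\tau$, so they pass through stochastic integrals over this interval. The first line of \eqref{system} is now $G$ times \eqref{one}. The second is $\pg\sigma G$ times \eqref{one} plus $G$ times \eqref{two}. Finally, $Y$ and $Z$ are bounded by Lemma \ref{lem:bound}.
\end{proof}

\begin{theorem}[Evolution of the parallel gradient]\label{thm:linear}
If $\pg\sigma F$ is defined, then the limits in Definition \ref{def:domain} exist, depend only on $(F,\pg\sigma F)$, and satisfy \eqref{system}. Moreover, with $C=C(K,T)$,
\begin{equation}\label{estimate}
\E\Big[\sup_{[\sigma,T]}|Y|^2+\int_0^T|Z|^2\,d\tau+\int_\sigma^T|A|^2\,d\tau\Big]\le C\,\E\big[F^2+|Y_T|^2\big].
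\end{equation}
\end{theorem}

\begin{proof}
Consider all adapted solutions $(F_\tau,Y,Z,A)$ of \eqref{system} for which the left side of \eqref{estimate} is finite, and call them $L^2$-solutions. They form a vector space. Products give $L^2$-solutions: since $Y$ and $Z$ are bounded, so is $\int_\sigma^\tau\langle A,dW\rangle$, and hence $A$ is square integrable.

Every $L^2$-solution satisfies \eqref{estimate}. Indeed, the It\^o isometry gives $2\E\int_0^T|Z|^2d\tau\le\E F^2$. So the drift $D_\tau=\frac12\int_\sigma^\tau\ol S_r(Z_r)\,dr$ obeys $\E\sup|D|^2\le\frac18K^2T\,\E F^2$. For the martingale $Y-D$, Doob's inequality and the It\^o isometry give
\[
\E\sup_{[\sigma,T]}|Y-D|^2+2\E\int_\sigma^T|A|^2\,d\tau\le5\,\E|Y_T-D_T|^2,
\]
and \eqref{estimate} follows. Applying \eqref{estimate} to differences, we obtain:
\begin{itemize}
\item[$(*)$] If the terminal values $(F^m,Y^m_T)$ of a sequence of $L^2$-solutions converge in $L^2$, then the solutions converge, in the norm of \eqref{estimate}, to the unique $L^2$-solution with the limiting terminal values.
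\end{itemize}

Now let $F=f(X_{\tau_1},\dots,X_{\tau_k})$ be a cylinder function. There are finite sums $f^m$ of products, supported in a fixed compact set, with $f^m\to f$ in $C^2$. To see this, use a partition of unity to reduce to the case where $f$ is supported in a product of open coordinate cubes. Then multiply the partial sums of its Fourier series by a product of cutoffs equal to $1$ on the support of $f$.

The corresponding $F^m$ and $\pg\sigma F^m$ converge uniformly, so $(*)$ applies. For each $\tau$, formula \eqref{markov} integrates $f^m$ against a smooth kernel over a fixed compact set, so $f^m_\tau\to f_\tau$ locally in $C^2$. Thus the limits given by $(*)$ are the derivatives of Definition \ref{def:parallel}. This proves the theorem for cylinder functions, and hence for their finite sums. Applying $(*)$ to the sequence in Definition \ref{def:domain} proves it in general.
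\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $[\sigma,T]$, It\^o's product rule and \eqref{system} give
\[
d|Y|^2=2\langle Y,dY\rangle+2|A|^2\,d\tau
=2\sum_{a,b}A_{ab}Y_b\,dW^a+\ol S(Z,Y)\,d\tau+2|A|^2\,d\tau .
\]
By \eqref{chain}, the first term on the right is $\langle\pg\tau|Y|^2,dW\rangle$. For $\tau<\sigma$, both $Y$ and $A$ vanish. At $\tau=\sigma$, the process $|Y|^2$ jumps from $0$ to $|\pg\sigma F_\sigma|^2$, with the convention $Y_{0-}=0$ if $\sigma=0$. This is \eqref{bochner}.
\end{proof}

\begin{remark}[On the domain]
For a single $\sigma$, the value $\xi$ in Definition \ref{def:domain} must be regarded as part of the data. For example, if $\sigma>0$, then $h(X_\sigma)-h(X_{\sigma-\varepsilon})\to0$ in $L^2$, while its $\sigma$-parallel gradient does not depend on $\varepsilon$. The theorem holds for every possible $\xi$.

In particular, it covers the domain of the Malliavin gradient, which is the closure of the span of the cylinder functions in the norm $\big(\E[F^2+\int_0^T|\pg\sigma F|^2d\sigma]\big)^{1/2}$. If $F^m\to F$ in this norm, then a subsequence satisfies Definition \ref{def:domain} for almost every $\sigma$. Integrating \eqref{estimate} in $\sigma$ shows that $F^m_\tau$ converges in the same norm, so $\pg\sigma F_\tau$ has its usual meaning.
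\end{remark}

\section{Applications of the Bochner Formula}\label{sec:app}

We now prove Corollary \ref{cor:char}.

\subsection{Proof of the Bochner Inequality and the Gradient Estimates}

Suppose that $S=0$. By Theorem \ref{thm:linear}, $Y$ is a square-integrable martingale on $[\sigma,T]$, which is (ii). Since $Y$ vanishes before time $\sigma$, Jensen's inequality gives (ii)$\Rightarrow$(iv)$\Rightarrow$(v).

Theorem \ref{thm:main} gives (i)$\Rightarrow$(iii), with equality. By \eqref{estimate} and the Cauchy--Schwarz inequality, $\E\big[(\int|A|^2|Y|^2d\tau)^{1/2}\big]<\infty$. Hence the stochastic integral in (iii) is a martingale, and (iii)$\Rightarrow$(v).

\subsection{The Converse Implication}

Assume (v). Fix $(x,T)$ with $T>0$, a function $f\in C_c^\infty(M)$, and $0<\varepsilon\le T$. Take $\sigma=0$ and $F=f(X_\varepsilon)$, so that $Y=Z$ on $[0,\varepsilon]$. Adding $h(X_0)$ to $F$ adds the arbitrary constant vector $v=\nabla h(x)$ to $Y$. Thus
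\[
0\le\E|v+Y_\varepsilon|^2-|v+Y_0|^2=2\langle v,\E Y_\varepsilon-Y_0\rangle+\E|Y_\varepsilon|^2-|Y_0|^2
\qquad\text{for all }v\in T_xM .
\]
This forces $\E Y_\varepsilon=Y_0$, which by \eqref{system} means that
\begin{equation}\label{zero}
\frac1\varepsilon\,\E\int_0^\varepsilon\ol S_\tau(Y_\tau)\,d\tau=0 .
\end{equation}
Lemma \ref{lem:bound} bounds $Y$ independently of $\varepsilon$. Hence \eqref{system} also gives
\[
Y_\tau=\E\big[P_\varepsilon\nabla f(\gamma_\varepsilon)\,\big|\,\Sigma_\tau\big]+O(\varepsilon)\qquad(0\le\tau\le\varepsilon).
\]
By bounded convergence, $\sup_{\tau\le\varepsilon}\E|Y_\tau-\nabla f(x,T)|\to0$ as $\varepsilon\to0$. Since $\ol S_\tau$ is bounded and continuous, \eqref{zero} becomes $S(\nabla f)=0$ at $(x,T)$ in the limit. As $f$ and $(x,T)$ are arbitrary, $S$ vanishes at all positive times, and at time $0$ by continuity. This is (i). \qed

\end{document}
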